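# A Short Converse for Binary Hypothesis Testing with Deterministic Finite Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic machine with $S$ states reads an unending i.i.d. Bernoulli sequence and has to tell whether its parameter is $p$ or $q$. Berg, Ordentlich and Shayevitz bounded the exponential rate at which the Bayes error probability of such a machine can decay with $S$. We give a short, elementary proof of their theorem, in a form valid for every $S$. The proof regards the error probability as a function of the initial state, and uses this function to charge the two types of error to disjoint sets of states. One argument covers all machines, whether or not the induced Markov chain is irreducible.

## I. Introduction

Fix $0<q<p<1$ and two equally likely hypotheses. The samples $X_1,X_2,\ldots$ are i.i.d., with law $\mathsf{Bern}(p)$ under $\mathcal H_0$ and $\mathsf{Bern}(q)$ under $\mathcal H_1$. A deterministic $S$-state machine consists of an initial state $s\in[S]$, an update rule $f:[S]\times\{0,1\}\to[S]$ and an output rule $g:[S]\to\{0,1\}$. Its states are

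$$M_0=s,\qquad M_t=f(M_{t-1},X_t),$$

and at time $t$ it announces hypothesis number $g(M_t)$. Its two conditional error probabilities and its Bayes error probability are

$$e_i=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\Pr\big(g(M_t)\ne i\mid\mathcal H_i\big),\qquad \mathsf{P_e}=\frac{e_0+e_1}{2}. \tag{1}$$

The limits exist because $\{M_t\}$ is a finite Markov chain under each hypothesis. Measuring the error by a $\limsup$ over $t$ instead of a time average cannot decrease it, so our lower bounds hold for that criterion too.

Let $\mathsf{P_e^*}(S)$ be the least value of $\mathsf{P_e}$ among deterministic $S$-state machines. With logarithms to base 2, the quantity to be bounded is the error exponent

$$\overline{\mathsf E}(p,q)=-\liminf_{S\to\infty}\frac1S\log \mathsf{P_e^*}(S).$$

### A. Related work

Cover [1] showed that a few states suffice for vanishing error if the update rule may depend on time. For time-invariant rules with access to randomness, Hellman and Cover [2] found the optimal error probability. Its exponent is $\frac12\log\gamma$, where $\gamma=\frac{p(1-q)}{q(1-p)}$. Hellman [3] then proved that deterministic machines also achieve a positive exponent.

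The theorem reproved here is due to Berg, Ordentlich and Shayevitz [4, Theorem 1]. Their proof, the only one we know of, has three stages. Ergodic chains are handled by sorting and rearranging the two stationary distributions. Chains with two absorbing states are handled by intersecting two conditioned random walks, to find a state of small "total distance" and large "occupancy". General chains are then reduced to these two cases by classifying and merging their recurrent classes. The wider area is surveyed in [5]. Recently, Managoli and Prabhakaran [6] determined the randomized exponent for adversarial samples, and extended the deterministic achievability bounds to that setting.

We keep two ideas from [4]. The first is that a transition of a deterministic machine cannot have arbitrarily small probability. The second is to look at the last state from which both hypotheses are still served well: our state $u_j$ below is a deterministic counterpart of the branching state in [4, Lemma 4]. Our Lemma 2 is a path version of the classical minimum principle for harmonic functions, which Mossel and Peres [7, Lemma 2.4] also applied to automata reading coin tosses. What we add is a way of counting states that removes the need for the three stages. No result of the works above is used in the proof.

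## II. Main Result

Put $\alpha_0=\min\{p,1-p\}$ and $\alpha_1=\min\{q,1-q\}$, and define

$$d(p,q)=-\frac{\log\alpha_0\cdot\log\alpha_1}{\log\alpha_0+\log\alpha_1},\qquad\text{that is,}\qquad \frac1{d(p,q)}=\frac1{\log(1/\alpha_0)}+\frac1{\log(1/\alpha_1)}. \tag{2}$$

**Theorem 1.** *Every deterministic $S$-state machine satisfies*

$$\mathsf{P_e}\ \ge\ \frac1{2S}\,2^{-(S+2)\,d(p,q)}. \tag{3}$$

*In particular, $\overline{\mathsf E}(p,q)\le d(p,q)$.*

The last assertion is Theorem 1 of [4]. Since $d(p,q)<\log(1/\alpha_1)$, the deterministic exponent stays bounded when $q$ is fixed and $p\to1$, whereas the randomized exponent $\frac12\log\gamma$ diverges. This is the unbounded gap discovered in [4], where the bound is also shown to be tight in this limit for $q<\frac12$.

## III. Converse

We will assign two disjoint sets of states to the two hypotheses, and show that each state assigned to $\mathcal H_i$ can reduce $e_i$ by at most a factor $\alpha_i$. The order of $p$ and $q$ plays no role, so every statement below also holds with the indices $0$ and $1$ exchanged.

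View the machine as a directed graph with edges $u\to f(u,0)$ and $u\to f(u,1)$. Under $\mathcal H_i$, each edge has probability at least $\alpha_i$. As usual, a state is *recurrent* if it can be reached back from every state it can reach, and *transient* otherwise. Every state can reach a recurrent state. The states reachable from a recurrent state are all recurrent and can all reach one another.

Let $h_i(u)$ be the value of $e_i$ in (1) when the machine is started at $u$, so that $e_i=h_i(s)$. A time average is unaffected by a shift of one step, so conditioning on $X_1$ gives

$$\begin{aligned} h_0(u)&=p\,h_0(f(u,1))+(1-p)\,h_0(f(u,0)),\\ h_1(u)&=q\,h_1(f(u,1))+(1-q)\,h_1(f(u,0)). \end{aligned} \tag{4}$$

In particular,

$$h_i(u)\ge\alpha_i\,h_i(u')\qquad\text{for every edge }u\to u'. \tag{5}$$

For $i=0,1$, the states assigned to $\mathcal H_i$ are those of

$$\begin{aligned} R_i&=\{u\text{ recurrent}:\ g(u)=i\},\\ T_i&=\{u\text{ transient}:\ h_i(u)>e_i,\ \ h_{1-i}(u)\le e_{1-i}\}. \end{aligned}$$

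The four sets are pairwise disjoint by definition. Hence the numbers $k_i=|R_i|+|T_i|$ satisfy

$$k_0+k_1\le S. \tag{6}$$

### A. Recurrent states

**Lemma 1.** *If $v$ is recurrent and $h_1(v)<1$, then $h_0(v)\ge\alpha_0^{|R_0|}/S$.*

*Proof.* Since $h_1(v)<1$, some state with output $1$ is reachable from $v$, and hence from every state $w$ that $v$ can reach. On a shortest path from $w$ to a state with output $1$, all states but the last are distinct members of $R_0$. The path therefore has length at most $|R_0|$, and less than $S$.

Now run the machine from $v$ under $\mathcal H_0$. Whatever its state at time $t$, it next follows such a path with probability at least $\alpha_0^{|R_0|}$, and then it errs at one of the times $t,\ldots,t+S-1$. So every block of $S$ consecutive times contains at least $\alpha_0^{|R_0|}$ errors in expectation. ∎

### B. Transient states

**Lemma 2.** *There is a path $s=u_0\to u_1\to\cdots\to u_m$ of distinct states, with $m\ge0$, along which $h_1\le e_1$ and whose only recurrent state is $u_m$.*

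*Proof.* Start at $s$. As long as the current state $u$ is transient, move to the successor with the smaller value of $h_1$. In case of a tie, move to a successor nearest to the set of recurrent states.

By (4), a step of the first kind strictly decreases $h_1$. A step of the second kind preserves $h_1$ and strictly decreases the distance to the recurrent states. Thus no state repeats, so the walk ends at a recurrent state, and $h_1$ never exceeds $h_1(s)=e_1$. ∎

### Proof of Theorem 1

We may assume $e_0,e_1<1$, since otherwise $\mathsf{P_e}\ge\frac12$. Take the path of Lemma 2. Its endpoint is recurrent and has $h_1(u_m)\le e_1<1$, so Lemma 1 applies to it.

Let $u_j$ be the last state on the path with $h_0(u_j)\le e_0$. It exists because $u_0=s$ qualifies. The states strictly between $u_j$ and $u_m$ are transient and have $h_0>e_0$ and $h_1\le e_1$. They are thus distinct members of $T_0$, which gives $m-j\le|T_0|+1$. By (5) and Lemma 1,

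$$e_0\ \ge\ h_0(u_j)\ \ge\ \alpha_0^{\,m-j}\,h_0(u_m)\ \ge\ \frac{\alpha_0^{\,k_0+1}}{S}. \tag{7}$$

By symmetry, $e_1\ge\alpha_1^{\,k_1+1}/S$. Since $2\mathsf{P_e}\ge e_i$, we obtain

$$\frac{1}{\log(1/\alpha_i)}\,\log\frac1{2S\,\mathsf{P_e}}\ \le\ k_i+1,\qquad i=0,1.$$

Adding the two inequalities and using (2) and (6) yields

$$\frac1{d(p,q)}\,\log\frac1{2S\,\mathsf{P_e}}\ \le\ S+2,$$

which is (3). Letting $S\to\infty$ gives $\overline{\mathsf E}(p,q)\le d(p,q)$. ∎

**Remark.** The proof uses only two properties of the model: the two Markov chains have the same graph, and every edge has probability at least $\alpha_i$ under $\mathcal H_i$. In Lemma 2, a state with more than two successors is treated in the same way, by moving to a successor of least $h_1$ unless all are tied. Hence (3) also holds for testing between any two fully supported distributions $P_0,P_1$ on a finite alphabet of size at least two, with $\alpha_i=\min_xP_i(x)$ in (2).
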